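\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pr}{\noindent{\bf [Proof]}\quad}
\newcommand{\prend}{\hfill\qed\medskip}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Inn}{{\rm Inn}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\CF}{{\cal F}}
\newcommand{\CH}{{\cal H}}
\newcommand{\CT}{{\cal T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tb}{\tilde{\beta}}

\begin{document}

\title{Deep holes of the Leech lattice and outer automorphisms of holomorphic vertex operator algebras of central charge 24}
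\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lam and Miyamoto classified the holomorphic VOAs $V$ of central charge $24$ with non-abelian $V_1$ by deep holes of the Leech lattice which are attached to eleven classes of $Co_0$ and satisfy some further conditions. We show that their correspondence is the case $\gamma=1$ of a classification of all pairs $(V,\gamma)$ with $\gamma\in\Out(V)$. The eleven classes are replaced by all $\tau\in Co_0$ which fix a non-zero vector and have twisted ground state weight less than $1$, and every deep hole in a certain subspace attached to $\tau$ occurs. We also read off from the hole the decomposition of the $\gamma$-twisted module of $V$ under the twisted affine Lie algebra of $V_1$.
\end{abstract}

\section{Introduction}

There are $69$ strongly regular holomorphic vertex operator algebras (VOAs) $V$ of central charge $24$ with non-abelian $V_1$, one for each semisimple entry of Schellekens' list \cite{Sch}. M\"oller and Scheithauer \cite{MS1,MS2} matched them with the generalized deep holes
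\[
g=\hat\tau\exp(2\pi i\beta(0)),\qquad \tau\in Co_0=O(\Lambda),\quad\beta\in\bQ\Lambda^\tau,
\]
of the Leech lattice VOA $V_\Lambda$. Here $\hat\tau$ is a standard lift of $\tau$. Lam and Miyamoto \cite{LM} found that a rescaling of $\beta$, which they call $\ell$-duality, is a true deep hole $\tb$ of $\Lambda$. Their main theorem is a bijection between these VOAs and the equivalence classes of pairs $(\tau,\tb)$ subject to three conditions (C1)--(C3). The conditions confine $\tau$ to eleven conjugacy classes, and restrict the Coxeter number and the coinvariant lattice of the Niemeier lattice of $\tb$. This explains an observation of H\"ohn \cite{Ho}.

In this article we show that the other deep holes and the other classes of $Co_0$ have a meaning as well: they classify the outer automorphisms of these VOAs. If $\tau$ has Frame shape $\prod k^{a_k}$, the $\hat\tau$-twisted module of $V_\Lambda$ has conformal weight $\phi(\tau)=1-\frac1{24}\sum a_k/k$. Set
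\[
\CF=\{\tau\in Co_0\mid \Lambda^\tau\neq0,\ \phi(\tau)<1\},\qquad \ell=\ell(\tau)=\frac1{1-\phi(\tau)}.
\]
There are $48$ Frame shapes in $\CF$ (see Appendix A). We call $g$ \emph{deep} if $\tau\in\CF$ and, for all $m\geq1$ and $p<0$, the $g^m$-twisted module has no vector of weight $1+mp$ on which $g$ acts as $e^{-2\pi ip}$. The action of $g$ on twisted modules is fixed in Section 3. Unlike the definition in \cite{MS1}, this involves no condition on the type of $g$ or on the rank of an orbifold.

\begin{mainthm}[see Theorems \ref{section} and \ref{main}]\label{M1}
For every $\tau\in\CF$ there is a primitive isometric embedding
\[
\varphi_\tau:\sqrt\ell(\Lambda^\tau)^*\to\Lambda
\]
such that $\hat\tau\exp(2\pi i\beta(0))$ is deep if and only if $\tb=\sqrt\ell\varphi_\tau(\beta)$ is a deep hole of $\Lambda$.
\end{mainthm}

Let $\Gamma_\tau$ be the image of $\varphi_\tau$ and let $E_\tau=\bR\Gamma_\tau$. The centralizer $C(\tau)$ of $\tau$ in $Co_0$ acts on $E_\tau$ through $\varphi_\tau$. Let $\CT$ be the set of pairs $(\tau,\tb)$, where $\tau$ runs over representatives of the conjugacy classes in $\CF$ and $\tb$ is \emph{any} deep hole of $\Lambda$ in $E_\tau$. Write $(\tau,\tb)\sim(\tau,\tb')$ if $\tb'\in C(\tau)\tb+\Gamma_\tau$.

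\begin{mainthm}[see Theorem \ref{main}]\label{M2}
There is a one-to-one correspondence between $\CT/\!\sim$ and the isomorphism classes of pairs $(V,\gamma)$, where $V$ is a holomorphic VOA of central charge $24$ with non-abelian $V_1$ and $\gamma\in\Out(V)$ is arbitrary. If $(\tau,\tb)$ corresponds to $(V,\gamma)$, then $V_\Lambda^g\cong V^\sigma$ for a distinguished $\sigma\in\gamma$.
\end{mainthm}

For $\gamma=1$, $\sigma$ is defined by a $W$-element and we are in the situation of \cite{LM}. The conditions (C1)--(C3) are then replaced by the primitivity of a single vector. The hole also determines more than the Lie algebra $V_1$.

\begin{mainthm}[see Theorem \ref{branch}]\label{M3}
The simple roots of the $\sigma$-twisted affine Lie algebra of $V_1$ are given by the projections to $E_\tau$ of the vertices of the hole $\tb$. The irreducible summands of the $\sigma$-twisted $V$-module are given by the projections of an explicit further set of Leech lattice points, each with multiplicity one, together with at most one other module, whose multiplicity is $a_{|\tau|}$.
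\end{mainthm}

For $\gamma=1$ this is a uniform rule for the decompositions tabulated in \cite{Sch}.

Our approach is Lorentzian, as in Borcherds' explanation of the deep holes \cite{Bo1} and in \cite{CLM,Ho}. The use of the commutant of a Cartan subalgebra is due to H\"ohn \cite{Ho}, and the lattice of Section 3 is the charge lattice of a CHL model in the sense of \cite{PPV}. For the eleven classes, the automorphic products of Section 4 have been studied as denominators of Borcherds--Kac--Moody algebras and compared with the twisted denominators of the fake monster algebra; see \cite{HPPV,Mo,SWW}, and \cite{WW} for the latter functions. Dual Frame shapes and the modularity of fixed lattices appear in the Fricke S-duality of Persson and Volpato \cite{PV}. The groups $\Out(V)$ were computed in \cite{BLS}. The main step here is Theorem \ref{section}, which identifies, for every $\tau\in\CF$, a Weyl chamber defined by twisted modules with a section of Conway's chamber.

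We do not use Schellekens' list, but we do use the Frame shapes of $Co_0$ and some of its fixed lattices. We also note what is not proved. The relation $\sim$ is conjugacy in $\Aut(V_\Lambda)$. We do not know whether it can always be expressed by isometries of $\Lambda$ acting directly on the holes, as is done in \cite{LM} for $\gamma=1$.

\section{Some previous results}

\subsection{Vertex operator algebras}
Apart from Heisenberg VOAs, all VOAs are strongly regular. A weight for a Heisenberg algebra is called a \emph{charge}, and $M(1,\mu)$ is the Fock module of charge $\mu$. A VOA is \emph{pointed} if all its irreducible modules are simple currents and all of them, except the VOA itself, have positive conformal weight. We use the following results.

\begin{enumerate}
\item[(V1)] $V_1$ is reductive, and its simple ideals act integrably with positive integral levels. If $V$ is holomorphic of central charge $24$ and $V_1\neq0$, then either $V\cong V_\Lambda$, or $V_1$ is semisimple and generates a subVOA containing the conformal vector \cite{DM1,DM2,DM3}.
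\item[(V2)] If $A\leq\Aut(V)$ is finite abelian, then $V^A$ is strongly regular, $V$ is a simple current extension of it, and every irreducible $V^A$-module lies in a twisted $V$-module \cite{CM,DRX,Mi}. If $V$ is holomorphic and $g$ has finite order, there is a unique irreducible $g$-twisted module $V[g]$, and all irreducible $V^g$-modules are simple currents \cite{EMS}.
\item[(V3)] If $W$ is pointed, the conformal weight modulo $\bZ$ is a non-degenerate quadratic form on the group $\Irr(W)$. An isotropic subgroup $I$ defines a unique extension of $W$, which is holomorphic if and only if $I=I^\perp$. In that case the cosets of $I$ are the irreducible twisted modules for the characters of $I$. The functions $\eta^{c}\,\ch$, where $c$ is the central charge, form a modular form of weight $c/2$ for the Weil representation of $\Irr(W)$ \cite{DM1,EMS}.
\item[(V4)] The double commutant of a Cartan subalgebra $\CH$ of $V_1$ is a lattice VOA $V_L$ with $\bC L=\CH$ \cite{Ma}.
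\end{enumerate}

Our convention is that $Y(v,x)$ acts on $V[g]$ with powers of $x$ in $p+\bZ$ when $gv=e^{-2\pi ip}v$. Let $\Inn(V)=\la e^{a(0)}\mid a\in V_1\ra$ and $\Out(V)=\Aut(V)/\Inn(V)$. The latter group is finite for the VOAs in Main Theorem \ref{M2} \cite{BLS}. The next lemma is standard (cf.\ \cite{HM}).

\begin{lmm}\label{coset}
Let $V$ be holomorphic of central charge $24$ with $V_1$ semisimple. Every $\gamma\in\Out(V)$ contains an element $g$ of finite order, and $V_1^g\neq0$. Any other element of finite order in $\gamma$ is conjugate under $\Inn(V)$ to $g\exp(2\pi ix(0))$ with $x$ in a given Cartan subalgebra of $V_1^g$.
\end{lmm}

\pr $\Inn(V)$ is a connected semisimple algebraic group. Some element of $\gamma$ normalizes a given pair consisting of a Borel subgroup and a maximal torus $T$ in it. A power of that element lies in the divisible group $(T^g)^0$, so we can adjust it to have finite order. Every element of finite order normalizes such a pair, and all pairs are conjugate. So we may take the second element in $gT$, and conjugation by $T$ moves it into $g(T^g)^0$. The Lie algebra of $(T^g)^0$ contains a regular element, so it is a non-zero Cartan subalgebra of $V_1^g$. \prend

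\subsection{The Leech lattice}
Let $\pi_\tau$ be the projection onto $\bR\Lambda^\tau$, so that $\pi_\tau(\Lambda)=(\Lambda^\tau)^*$, and let $\Lambda_\tau$ be the coinvariant lattice. By \cite{DL},
\begin{equation}\label{tw}
V_\Lambda[\hat\tau]\cong M(1)[\tau]\otimes\bC[(\Lambda^\tau)^*]\otimes T,\qquad (\dim T)^2=|\Lambda_\tau/(1-\tau)\Lambda|.
\end{equation}
The vectors $e^\mu\otimes t$ are called \emph{ground states} and have weight $\phi(\tau)+\mu^2/2$, where $\mu^2=\la\mu,\mu\ra$. If $\tau^s\lambda=\lambda$, then
\begin{equation}\label{sign}
\hat\tau^se^\lambda=e^\lambda\ \ (s\text{ odd}),\qquad \hat\tau^se^\lambda=(-1)^{\la\lambda,\tau^{s/2}\lambda\ra}e^\lambda\ \ (s\text{ even})
\end{equation}
\cite[\S12]{Bo3}. The torus $\Inn(V_\Lambda)$ conjugates $\hat\tau$ to every other standard lift of $\tau$, and to $\hat\tau\exp(2\pi i\beta(0))$ for $\beta\in(\Lambda^\tau)^*$. The conjugacy classes of elements of finite order lying over the class of $\tau$ correspond to the $C(\tau)$-orbits of $\beta$ in $\bQ\Lambda^\tau/(\Lambda^\tau)^*$ \cite{MS1}.

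Let $\Pi=\Lambda\oplus\Pi_{1,1}$, with $(v,m,b)^2=v^2-2mb$. Put
\[
w=(0,0,1),\qquad r_v=(v,1,v^2/2-1),\qquad \hat x=(x,1,x^2/2).
\]
The $r_\lambda$, $\lambda\in\Lambda$, are the simple roots of a chamber $D$ for the reflections in the norm $2$ vectors of $\Pi$, and $\Lambda$ has covering radius $\sqrt2$ \cite[Chapters 23, 27]{CS}. All chambers are taken to be closed cones. Since $\la r_\lambda,\hat x\ra=1-(x-\lambda)^2/2$, we have $\hat x\in D$ if and only if $x$ is a deep hole.

We recall \emph{folding} \cite{Bo2,Mu}. Let $\theta$ be an isometry of finite order preserving a chamber $C$ of a discrete hyperbolic reflection group, and let $F$ be its fixed space. The traces on $F$ of the mirrors meeting its hyperbolic space are the mirrors of a reflection group with chamber $C\cap F$. The walls of $C\cap F$ correspond to the $\theta$-orbits of simple roots whose projection to $F$ has positive norm. These are the orbits of finite type, and the reflection is induced by the longest element of the orbit's Weyl group.

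\section{Twisted modules and Lorentzian lattices}

\begin{defn}
A \emph{datum} consists of a pointed VOA $W$ of central charge $24-r$ with $W_1=0$ and $r\geq1$, an even lattice $K$ of signature $(r+1,1)$, and an isomorphism $K^*/K\to\Irr(W)$, $\alpha\mapsto W^\alpha$, such that the weights of $W^\alpha$ lie in $-\alpha^2/2+\bZ$. An isomorphism of data is a compatible pair of a VOA isomorphism and an isometry. A \emph{frame} is a pair of isotropic vectors $z\in K$, $z'\in\bQ K$ with $z$ primitive and $\la z,z'\ra=-1$.
\end{defn}

Given a frame, write $\alpha=\mu+mz'+pz=(\mu,m,p)$ with $\mu\perp z,z'$, so that $\alpha^2=\mu^2-2mp$. For $m\in\bZ$ define
\begin{equation}\label{Vm}
V(m)=\bigoplus_{(\mu,m,p)\in K^*/\bZ z}W^{(\mu,m,p)}\otimes M(1,\mu),
\end{equation}
and let $g$ act on each summand as $e^{-2\pi ip}$. The summand has weights in $mp+\bZ$.

\begin{prop}\label{equiv}
$V=V(0)$ is a holomorphic VOA of central charge $24$, $g\in\Aut(V)$ and $V(m)=V[g^m]$. This gives a bijection between the isomorphism classes of framed data and those of pairs $(V,g)$ with $g$ of finite order and $V_1^g\neq0$.
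\end{prop}

\pr Let $L=K\cap\{z,z'\}^\perp$. Then $V(m)$ is the $W\otimes V_L$-module given by
\[
I_m=\{(\alpha+K,\mu+L)\mid\alpha=(\mu,m,p)\in K^*\}\subset K^*/K\times L^*/L .
\]
The subgroup $I_0$ is isotropic. An element $(\xi+K,\nu+L)$ is orthogonal to $I_0$ if and only if $\xi-\nu$ pairs integrally with $K^*\cap z^\perp$. This means $\xi-\nu\in K+\bQ z$, that is, the element lies in $I_0$. So the first assertion follows from (V3). The charge zero part of $V^g$ is $W\otimes M(1,0)$. Hence $\bC L$ is a Cartan subalgebra of $V_1^g$, with commutant $W$ in $V^g$.

Conversely, take $(V,g)$ and a Cartan subalgebra $\CH$ of $V_1^g$; it is unique up to conjugation commuting with $g$. Let $W$ and $V_L$ be its commutant and double commutant in $V^g$. Then $W_1=0$, and $W\otimes V_L$ is the fixed point subVOA of $V^g$ under the finite group $\{\exp(2\pi ix(0))\mid x\in L^*\}$. So $W$ is strongly regular. The twisted modules for this group come from ordinary $V^g$-modules by shifting charges \cite{Li}, which does not change the action of $W$. Thus every irreducible $W$-module occurs in an irreducible $V^g$-module $N$, and so in some $V[g^m]$. If $N_0\subset N$ is an irreducible $W\otimes V_L$-submodule, the summands of the module induced from $N_0$ have distinct charges modulo $L$. So the induced module is $N$. Induction preserves Frobenius--Perron dimensions, hence $N_0$ is a simple current by (V2).

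By (V1), $V[g^m]$ is a sum of unitarizable modules for a twisted affine or Heisenberg algebra. So the Virasoro algebra of $W$ acts unitarily on it. Its weights are therefore non-negative, and a vector of weight $0$ is killed by $L(-1)$ and generates a copy of $W$. Hence $W$ is pointed.

By (V3), $V$ is given by a subgroup $I_0=I_0^\perp$ of $\Irr(W)\times L^*/L$, and $V[g^m]$ by a coset $I_m=mi_1+I_0$. Let $q$ be the quadratic form and $B$ its bilinear form. Let $P$ be the group of all $(a,\mu,m,p)$ such that
\[
(a,\mu+L)=i_0+mi_1\ \text{ with } i_0\in I_0,\qquad p\in\bQ,\quad p\equiv B(i_1,i_0)+mq(i_1)\pmod\bZ.
\]
Then $q(a,\mu+L)\equiv mp$. If $(\mu,m,p)=0$, then $a$ occurs in the charge zero part of $V^g$, so $a=0$. Thus $P$ is a lattice in $\bQ L\oplus\bQ^2$, with norm $\mu^2-2mp$. The map $P\to\Irr(W)$ is onto and reverses the quadratic forms, so its kernel $K$ is even and $K\subset P^*$.

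Let $y=(\nu,k,s)\in P^*$. Pairing with $(0,0,1)$ and $L$ gives $k\in\bZ$ and $\nu\in L^*$. Pairing with the vectors with $m=0$ gives $(0,\nu+L)-ki_1\in I_0^\perp=I_0$. Hence $(\nu,k,s')\in K$ for some $s'$. Pairing with a vector with $m=1$ gives $s-s'\in\bZ$, so $y\in K$. Therefore $P=K^*$ and we have a framed datum. The two constructions are inverse to each other by the uniqueness in (V3). \prend

\begin{remark}\label{frame}
For $x\in\bQ L$, replace $z'$ by $z'+x+\frac{x^2}2z$. This leaves $V$ unchanged, replaces $g$ by $g\exp(2\pi ix(0))$ and replaces $\mu$ by $\mu-mx$. Every frame with first vector $z$ arises in this way. By Lemma \ref{coset}, the pairs $(V,\gamma)$ of Main Theorem \ref{M2} correspond bijectively to the data with a primitive isotropic vector $z$ for which $V_1$ is non-abelian.
\end{remark}

Let $c(\alpha)$ be the dimension of the subspace of weight $1+mp$ in $W^\alpha\otimes M(1,\mu)$. It is the coefficient of $q^{-\alpha^2/2}$ in $\ch W^\alpha/\eta^r$, so it does not depend on the frame. We call $\alpha\in K^*$ a \emph{root} if $\alpha^2>0$ and $c(\alpha)\neq0$. Equivalently, $\alpha^2>0$ and $W^\alpha$ has conformal weight $1-\alpha^2/2$.

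\begin{lmm}\label{power}
Let $g\in\Aut(V_\Lambda)$ lie over $\tau$, with $\Lambda^\tau\neq0$. If $(\mu,dm,p)$ is a root for $g$, then there is a root $(\mu',m,dp)$ for $g^d$ with $\pi_\tau(\mu')=\mu$.
\end{lmm}

\pr The labels $(m,p\bmod\bZ)$ of the irreducible $V_\Lambda^g$-modules are additive under fusion, and $p$ is the weight modulo $\bZ$ when $m=1$. The same holds for $g^d$. Hence the module labelled $(d,p)$ for $g$ lies in the one labelled $(1,dp)$ for $g^d$, and by additivity $(dm,p)$ lies in $(m,dp)$. Decompose its subspace of weight $1+dmp$ and charge $\mu$ under $\bC\Lambda^{\tau^d}$. We get $c(\mu',m,dp)\neq0$ for some $\mu'$ projecting to $\mu$, and the norm has not decreased. \prend

\section{Weyl vectors and reverse automorphisms}

\begin{lmm}\label{sl2}
Suppose $W^\delta$ has conformal weight $h<1$. Then $k=1/(1-h)$ is an integer, the top level of $W^\delta$ is one-dimensional, and $k\delta\in K$. If $\alpha$ is a root, then $\pm\alpha$ are the only roots in $\bQ\alpha$, and the reflection $s_\alpha$ extends to an automorphism of the datum.
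\end{lmm}

\pr Take a vector $a$ of norm $2(1-h)$ in a one-dimensional space. By (V3), $A=\bigoplus_{j\in\bZ}W^{j\delta}\otimes M(1,ja)$ is a strongly regular VOA. In the reductive Lie algebra $A_1$ the charge zero part is $\bC a$, and the charge $a$ occurs. So $A_1\cong\mathfrak{sl}_2$ with roots $\pm a$, and its level is $2/a^2=k$. The vector $e(-1)^k{\bf 1}$ is non-zero and has charge $ka$ and weight $k=(ka)^2/2$. So $W^{k\delta}$ has a vector of weight $0$, and $k\delta\in K$.

The same construction, with $\delta=a$ a primitive vector of $K^*\cap\bQ\alpha$, shows that only $\pm\alpha$ are roots on this line. Now take $\delta=a=\alpha$. The Weyl element of $SL_2$ acts on $A$ and on all its modules. It reverses charges and preserves $W$. For $\xi\in K^*$, the sum of the $W^{\xi+j\alpha}$, each tensored with the Fock module for the projection of $\xi+j\alpha$ to $\bR\alpha$, is an $A$-module. The Weyl element maps its $\xi$-summand to its $s_\alpha\xi$-summand. \prend

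Assume that the datum has a root. Fix a half of the light cone and a chamber $C$ in it, and write $\alpha>0$ if $\alpha$ has negative product with the interior of $C$.

\begin{prop}\label{weyl}
There is a non-zero isotropic vector $\rho\in C\cap\bQ K$ with the following properties.
\begin{enumerate}
\item[(1)] A root $\alpha$ is simple if and only if $\la\rho,\alpha\ra=-\alpha^2/2$.
\item[(2)] The series
\[
\Phi=e^\rho\prod_{\alpha>0}(1-e^\alpha)^{c(\alpha)}
\]
is anti-invariant under the Weyl group and supported on isotropic vectors in the closed positive cone.
\item[(3)] Let $z\in C\cap K$ be primitive and isotropic, with VOA $V$. If $z\in\bQ\rho$, then $z$ lies on no mirror and $V\cong V_\Lambda$. Otherwise $z$ lies on a mirror and $V_1$ is semisimple.
\end{enumerate}
\end{prop}

\pr By (V3), the functions $\ch W^\alpha/\eta^r$ form a modular form of weight $-r/2$ for the Weil representation of $K(-1)\oplus\Pi_{1,1}$, a lattice of signature $(2,r+2)$. Its coefficients are non-negative integers and $c(0)=r$. By \cite[Theorem 13.3]{Bo5}, $\Phi$ is, for a rational vector $\rho=\rho(C)$, the expansion of a holomorphic automorphic form of weight $r/2$. This is the singular weight, so the support is as stated \cite[\S3]{Bo4}. In particular $\rho^2=0$.

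Let $\alpha$ be simple. By Lemma \ref{sl2}, crossing its wall changes only the factor $1-e^\alpha=-e^\alpha(1-e^{-\alpha})$. So $\rho(s_\alpha C)=\rho+\alpha$. Since $s_\alpha$ preserves the input form, also $\rho(s_\alpha C)=s_\alpha\rho$. This gives $\la\rho,\alpha\ra=-\alpha^2/2$ and the anti-invariance. It follows that $\rho\neq0$, that $\rho\in C$, and that $\rho$ lies on no mirror. For any Weyl group element $u$,
\begin{equation}\label{inv}
u\rho-\rho\ \text{ is the sum of the positive roots separating $C$ from $uC$}.
\end{equation}
Taking $u=s_\alpha$ gives the converse in (1).

By \eqref{Vm}, the non-zero charges in $V_1$ come from the roots orthogonal to $z$. By (V1), $V_1$ is semisimple if there is such a root, and $V\cong V_\Lambda$ if there is none. In the second case $C$ is the only chamber containing $z$. The Eichler transformations at $z$ which act trivially on $K^*/K$ then preserve $C$, and hence $\rho$. Their common fixed space is $\bQ z$ because $r\geq1$. So $\rho\in\bQ z$. \prend

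\begin{lmm}\label{leech}
Let $\Lambda^\tau\neq0$. The datum of $(V_\Lambda,\hat\tau)$ has a root if and only if $\tau\in\CF$. In that case $\ell$ is an integer, $\Lambda_\tau=(1-\tau)\Lambda$, and the chamber $C_\tau$ containing $z$ has Weyl vector $z/\ell$.
\end{lmm}

\pr The ground states of charge $0$ give $c(\alpha)=\dim T$ for $\alpha=(0,1,\phi(\tau)-1)$. If $\phi(\tau)<1$, this is a root of norm $2/\ell$, and Lemma \ref{sl2} gives $\ell\in\bZ$ and $\dim T=1$. If there is any root, then $\rho=tz$ with $t>0$. The coefficient of $e^{\rho+\alpha}$ in $\Phi$ is $-c(\alpha)\neq0$. So $\rho+\alpha$ is isotropic, which means $t=1-\phi(\tau)$. \prend

\begin{thm}\label{holey}
The pairs $(V,\gamma)$ of Main Theorem \ref{M2}, up to isomorphism, correspond bijectively to the conjugacy classes of deep automorphisms $g$ of $V_\Lambda$. Moreover $V_\Lambda^g\cong V^\sigma$ for some $\sigma\in\gamma$.
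\end{thm}

\pr By Remark \ref{frame}, $(V,\gamma)$ is the same as a datum with a primitive isotropic vector $z$ lying on a mirror. Choose a chamber $C\ni z$. Any two choices differ by reflections fixing $z$, which are automorphisms of the datum. Let $z_0\in K$ be the primitive vector on the ray of $\rho$, and let $h=-\la z,z_0\ra$. By Propositions \ref{equiv} and \ref{weyl}, the frame $(z_0,z/h)$ defines a pair $(V_\Lambda,g)$, and it determines $C$ and $z$.

The frames $(z_0,z')$ obtained in this way are exactly those for which the datum has a root, $z_0$ lies on no mirror, and $z'$ lies in the chamber of $z_0$. The last condition says that $c(\mu,m,p)=0$ whenever $m>0>p$. By Lemma \ref{leech}, these are the frames of the deep automorphisms. Finally, let $\sigma$ be defined by the frame $(z,z_0/h)$. Both $V^\sigma$ and $V_\Lambda^g$ are the sum of the $W^\mu\otimes M(1,\mu)$ over $\mu\in K^*\cap\{z,z_0\}^\perp$. \prend

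\begin{remark}\label{Welt}
If $g$ has type $0$, then $V$ is the sum of the parts with $p=0$ of the $V_\Lambda[g^m]$, that is, the orbifold of $V_\Lambda$ by $g$. If $\gamma=1$, use a frame whose automorphism is the identity. Proposition \ref{weyl}(1), applied to the affine simple roots of $V_1$, shows that $\sigma=\exp(-2\pi i\sum_j\rho_j(0)/h_j^\vee)$, with $\rho_j$ and $h_j^\vee$ the Weyl vectors and dual Coxeter numbers of the simple ideals. So $\la g\ra$ is generated by the reverse automorphism of a $W$-element, as in \cite{LM}.
\end{remark}

\section{Leech lattice and $\ell$-duality}

Let $\tau\in\CF$ have order $n$, and put $\kappa=\ell/n$. By Appendix A, $\kappa$ is the greatest common divisor of the $k$ with $a_k\neq0$. From $\Lambda_\tau=(1-\tau)\Lambda$ we get $\det\Lambda^\tau=\det(1-\tau|_{\Lambda_\tau})=\prod k^{a_k}$.

We take the datum of $(V_\Lambda,\hat\tau)$ and multiply its bilinear form by $\ell$, using the coordinates
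\[
(v,m,b)=(\sqrt\ell\mu,\,m,\,\ell p).
\]
The norm becomes $v^2-2mb$, and $\rho$ becomes $w$. Put $\Gamma_\tau=\sqrt\ell(\Lambda^\tau)^*$; below we identify it with its image in $\Lambda$. The ground states give the simple roots $r_v$, $v\in\Gamma_\tau$. For $u\neq v$ the number $\la r_u,r_v\ra=2-(u-v)^2/2$ is a non-positive integer. So $\Gamma_\tau$ is even and has no vectors of norm $2$. By \eqref{tw}, $K^*$ becomes
\[
P_\tau=\sum_{v\in\Gamma_\tau}\bZ r_v+\bZ\kappa w\ \subset\ Y_\tau:=\Gamma_\tau\oplus\Pi_{1,1}=P_\tau+\bZ w .
\]
If $\kappa=1$, then $P_\tau=Y_\tau$ and $\hat\tau^n=1$. By Lemma \ref{sl2}, each root has norm $2m$ with $m\mid\ell$, and its products with $P_\tau$ are divisible by $m$.

We call $m=-\la\alpha,w\ra$ the \emph{height} of $\alpha$. A vector $\alpha\in Y_\tau$ of height $m>0$ is \emph{admissible} if $\alpha^2=2m$ and $\la\alpha,Y_\tau\ra\subset m\bZ$. Simple roots are admissible, and admissible roots are simple. For an admissible $\alpha=(v,m,b)$, the set $\{x\mid\la\alpha,\hat x\ra\geq0\}$ is the ball with center $x_\alpha=v/m$ and squared radius $2/m$. If $\alpha$ and $\xi$ are admissible of heights $a$ and $b$, then
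\begin{equation}\label{prod}
\la\alpha,\xi\ra=a+b-\frac{ab}2(x_\alpha-x_\xi)^2 .
\end{equation}
The weights of the $W$-modules in $V_\Lambda[\hat\tau^m]$ are at least $\phi(\tau^m)$. So the height of a simple root lies in
\[
J=J(\tau)=\{m\mid m\text{ divides }\ell,\ \phi(\tau^m)<1\}.
\]

\begin{prop}\label{dual}
If $\kappa=1$, there is $\tau^\vee\in\CF$ of order $n$ with Frame shape $\prod(n/k)^{a_k}$, and $\Gamma_\tau\cong\Lambda^{\tau^\vee}$.
\end{prop}

\pr The first claim is read off from Appendix A. The second is symmetric in $\tau$ and $\tau^\vee$. For the shapes with positive exponents and rank at least $4$ it is \cite[Theorem 4.2]{LM}, together with \cite{RS} for $n=11,14,15$.

A binary lattice is similar to its dual. This settles the self-dual shapes of rank $2$, for which $\det\Lambda^\tau=n$. In each of the two remaining pairs of rank $2$ we may assume that $\Gamma_\tau$ and $\Lambda^{\tau^\vee}$ both have determinant $12$ or both $15$. For each of these determinants there is only one even binary lattice without vectors of norm $2$.

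For the other ten shapes the claim follows from the lattices in Table 1. Here we use that $D_4$ and $A_2$ are similar to their duals. We also use that $E_6^*\cap A_2^\perp$ and its dual are obtained from $A_2\oplus A_2$ by the glue vectors $(1,-1)$ and $(1,1)$, so they are isometric. \prend

\begin{lmm}\label{free}
Let $d\mid\kappa$. Then $\tau^d\in\CF$ and $\ell(\tau^d)=\ell/d^2$. With $N=1+\tau+\dots+\tau^{d-1}$,
\[
\Gamma_\tau=N\Gamma_{\tau^d}=(\Gamma_{\tau^d})^\tau,\qquad\Lambda^\tau=N\Lambda^{\tau^d},\qquad H^1(\bZ/d,\Gamma_{\tau^d})=0 .
\]
Moreover $\tau$ acts on $Y_{\tau^d}$ and preserves $C_{\tau^d}$.
\end{lmm}

\pr The Frame shape of $\tau^d$ is $\prod(k/d)^{da_k}$. This gives the value of $\ell(\tau^d)$ and $\Gamma_\tau=N\Gamma_{\tau^d}$. It also shows that $\bQ\Lambda^{\tau^d}$ is a free $\bQ[\bZ/d]$-module, so its lattices have Herbrand quotient $1$. By inflation, $H^1(\bZ/d,\Lambda^{\tau^d})$ embeds in $H^1(\la\tau\ra,\Lambda)=\Lambda_\tau/(1-\tau)\Lambda=0$. Hence both Tate cohomology groups vanish for $\Lambda^{\tau^d}$, and by duality for $\Gamma_{\tau^d}$. Since the standard lifts of $\tau^d$ are conjugate under the torus, some lift of $\tau$ commutes with a given one. It defines an automorphism of the framed datum. \prend

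\begin{defn}
If $\kappa=1$, let $\varphi_\tau$ be any isometry $\Gamma_\tau\to\Lambda^{\tau^\vee}$. In general $\tau_0=\tau^\kappa$ has $\kappa(\tau_0)=1$, and we let $\varphi_\tau$ be the restriction of $\varphi_{\tau_0}$ to $\Gamma_\tau=(\Gamma_{\tau_0})^\tau$. From now on we regard $Y_\tau$ as a primitive sublattice of $\Pi$ containing $w$.
\end{defn}

\section{Deep holes}

The purpose of this section is to prove the following theorem.

\begin{thm}\label{section}
Let $\tau\in\CF$. Then $C_\tau=D\cap\bR Y_\tau$, and the mirrors of $\tau$ are the traces of the mirrors of $\Pi$. The simple roots of $C_\tau$ are the vectors $m\,{\rm pr}(r_\lambda)$, where ${\rm pr}$ is the projection to $\bR Y_\tau$ and $\lambda\in\Lambda$ has squared distance $2-2/m<2$ from $E_\tau$.
\end{thm}

\begin{lmm}\label{compare}
Let $C'$ be a chamber of a discrete reflection group acting on $\bQ Y_\tau$, and suppose that $w\in C'$ lies on none of its mirrors. If every wall of $C_\tau$ is a mirror of this group, then $C'=C_\tau$.
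\end{lmm}

\pr All mirrors of $\tau$ are mirrors of the given group, so $C_\tau$ is a union of chambers $uC'$. For each of them, $uw\in C_\tau$ is a rational isotropic vector on no mirror. By Proposition \ref{weyl}(3), it is a multiple of $w$. Only one chamber contains $w$, so $uC'=C'$. \prend

We apply this to the folding of $D$ by $\tau^\vee$ if $\kappa=1$, and to the folding of $C_{\tau_0}$ by $\tau$ if $\kappa>1$. It is therefore enough to prove, by induction on $\kappa$:
\begin{equation}\label{goal}
\text{every wall of $C_\tau$ is the trace of a mirror of $\Pi$.}
\end{equation}
Indeed, the description of the walls then follows from folding, and an admissible vector is determined by its ball.

\subsection{The case $\kappa=1$}

A divisor $m$ of $n$ is \emph{exact} if it is prime to $n/m$.

\begin{lmm}\label{exact}
Let $m\in J$ be exact, and let $\alpha\in Y_\tau$ satisfy $\alpha^2=2m$ and $\la\alpha,Y_\tau\ra\subset m\bZ$. Then $\alpha$ does not have height $0$. If it has height $m$, it is a simple root.
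\end{lmm}

\pr The lift $\hat\tau^m$ is standard, by \eqref{sign} if $m$ is odd, and because $\hat\tau^n=1$ and $n/m$ is odd if $m$ is even. The weights of $V_\Lambda[\hat\tau^m]$ lie in $\frac mn\bZ$, so $\ell(\tau^m)$ divides $n/m=|\tau^m|$. As $\kappa(\tau^m)$ is an integer, $\ell(\tau^m)=n/m$.

In the unscaled coordinates the hypothesis says that $(n/m)\alpha\in K$. So the charge $\mu$ of $\alpha$ satisfies $\mu\in(\Lambda^\tau)^*$ and $(n/m)\mu\in\Lambda^\tau$. For $x\in\Lambda^{\tau^m}$, both $m\la\mu,x\ra=\la\mu,x+\tau x+\dots+\tau^{m-1}x\ra$ and $(n/m)\la\mu,x\ra$ are integers. Hence $\mu\in(\Lambda^{\tau^m})^*$. If $\alpha$ had height $0$, then $\sqrt{n/m}\,\mu$ would be a vector of norm $2$ in $\Gamma_{\tau^m}$, which is impossible.

Let $\alpha=(\mu,m,p)$. The ground state of charge $\mu$ in $V_\Lambda[\hat\tau^m]$ shows that $W^{\alpha'}$ has conformal weight $1-m/n$ for some $\alpha'=(\mu,m,p')$. The weights of $W^\alpha$ are congruent to this number, so $m(p-p')\in\bZ$. By Lemma \ref{sl2}, $(n/m)\alpha'\in K$, so $(n/m)(p-p')\in\bZ$. Thus $p-p'\in\bZ$ and $W^\alpha=W^{\alpha'}$. So $\alpha$ is a root. \prend

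A $\tau^\vee$-orbit of Leech roots of finite type is a regular graph, so it has type $A_1^s$ or $A_2^{s/2}$, where $s$ is its length. Let $\xi$ be the sum of the orbit in the first case, and twice the sum in the second. Then $\xi$ is admissible of height $b=s$, respectively $b=2s$. We call these vectors the \emph{folded roots}. Two distinct folded roots have non-positive product.

\begin{lmm}\label{height}
The height $b$ of a folded root lies in $J(\tau)$.
\end{lmm}

\pr Let $r_\lambda$ belong to the orbit. Its projection has norm $2/b$, so the component of $\lambda$ orthogonal to $\Lambda^{\tau^\vee}$ has norm $2-2/b$. For even $s$, the vector $\lambda-(\tau^\vee)^{s/2}\lambda$ has norm $4$ in the first case and $6$ in the second. By \eqref{sign}, the standard lift of $\tau^\vee$ therefore has the eigenvalue $e^{-2\pi i/b}$ on the span of the $e^{\lambda'}$, with $\lambda'$ in the orbit of $\lambda$.

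So in the datum of $\tau^\vee$ a module $W^{(\mu,0,1/b)}$ has a vector of weight $1-1/b$. In particular $b\mid n$. The reflection in $r_0$ exchanges the last two scaled coordinates. By Lemma \ref{sl2}, $W^{(\mu,n/b,0)}$ also has such a vector. Hence $\phi((\tau^\vee)^{n/b})<1$. Since $\gcd(n/k,n/b)=n\gcd(k,b)/kb$, formula \eqref{phim} gives
\[
1-\phi((\tau^\vee)^{n/b})=\frac n{b^2}\bigl(1-\phi(\tau^b)\bigr),
\]
and so $\phi(\tau^b)<1$. \prend

We now prove \eqref{goal} for $\kappa=1$. Let $\alpha$ be a simple root of height $a$. The closed balls of radius $\sqrt2$ around $\Lambda$ cover $E_\tau$, and those tangent to $E_\tau$ meet it in a discrete set. Hence the balls of the folded roots cover $E_\tau$. Choose a folded root $\xi$, of height $b$, whose ball contains $x_\alpha$. By \eqref{prod}, $\la\alpha,\xi\ra>0$. We claim that $\alpha=\xi$.

Suppose not. Then $\xi$ is not a simple root of $C_\tau$, and $\alpha$ is not a folded root. So $a\neq1$, and $b$ is not exact by Lemmas \ref{exact} and \ref{height}. The product $\la\alpha,\xi\ra$ is a positive multiple of both $a$ and $b$, and is at most $a+b$. Equality would force $a=b$ and $x_\alpha=x_\xi$. Therefore one of $a,b$ divides the other and
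\begin{equation}\label{max}
\la\alpha,\xi\ra=\max(a,b).
\end{equation}
If $b\mid a$, then $s_\xi\alpha=\alpha-(a/b)\xi$ has height $0$, so $a$ is not exact by Lemma \ref{exact}.

Thus $\tau$ is one of the six shapes in Table 2. Either both $a$ and $b$ are non-exact, or $(a,b)=(3,6)$ and $\det\Gamma_\tau=192$. In the latter case $\alpha$ and $\xi$ lie in $3Y_\tau^*$ and have Gram matrix $3\left(\begin{smallmatrix}2&2\\2&4\end{smallmatrix}\right)$. They then span an orthogonal summand of $Y_\tau\otimes\bZ_3$, so $9\mid192$, which is false.

Let both $a$ and $b$ be non-exact, and consider a Jordan decomposition of $Y_\tau\otimes\bZ_2$. Write $Y_j$ for the constituent of scale $j$. The constituent $Y_1$ is even. So is the one whose scale is the $2$-part of $n$, because $\sqrt n\,\Gamma_\tau^*=\Lambda^\tau$ is even.

In the first four rows of Table 2 we have $a\equiv b\equiv2\pmod4$, and $Y_2$ has rank $2$. If $Y_2$ were even, the odd part of $\det\Gamma_\tau$ would be congruent to $(-1)^{r/2}$ modulo $4$, and it is not. So $Y_2$ has an orthogonal basis $e,e'$. Write $\alpha=2y_1+xe+x'e'+y_4$ with $y_j\in Y_j$. Since $4\mid\alpha^2$, we have $x\equiv x'\pmod2$. The same holds for $\xi$. Hence $4\mid\la\alpha,\xi\ra$, contrary to \eqref{max}.

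In the last two rows the decomposition is $Y_1\perp\bZ_2e\perp\bZ_2f\perp Y_8$, where $e^2$ and $f^2$ have valuations $1$ and $2$. By the conditions on its norm and its products, an admissible vector of height $m$ lies in
\[
\begin{array}{ll}
2Y_1+2\bZ_2e+\bZ_2f+Y_8&\text{if }m\equiv2\pmod4,\\
4Y_1+2\bZ_2e+2\bZ_2f+Y_8&\text{if }m\equiv4\pmod8.
\end{array}
\]
So $4\mid\la\alpha,\xi\ra$, and $8\mid\la\alpha,\xi\ra$ if $4$ divides $a$ or $b$. This again contradicts \eqref{max}, and the case $\kappa=1$ is complete.

\subsection{The case $\kappa>1$}

Let $\alpha=(v,m,b)$ be a simple root of $C_\tau$. By induction, it suffices to show that $\alpha$ is proportional to the projection of a root of $\Pi$, or of a root of $\tau^d$ for some divisor $d>1$ of $\kappa$.

\medskip\noindent{\bf Case 1: $m$ is prime to $\kappa$.}
By Appendix A, the part of $\ell$ prime to $\kappa$ is $1$ or a prime. So $m$ is an exact divisor of $|\tau_0|=\ell/\kappa^2$. We have $1-\phi(\tau_0^m)=\kappa^2(1-\phi(\tau^m))>0$, so $m\in J(\tau_0)$. For $y\in Y_{\tau_0}$, the number $\kappa\la\alpha,y\ra=\la\alpha,y+\tau y+\dots+\tau^{\kappa-1}y\ra$ is divisible by $m$. Hence $\alpha$ is admissible in $Y_{\tau_0}$. By Lemma \ref{exact}, it is a root of $\tau_0$.

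\medskip\noindent{\bf Case 2: a prime $d$ divides $m$ and $\kappa$, and $d$ is odd or $4\mid n$.}
We first check that $\hat\tau^d$ is a standard lift. For odd $d$ this is \eqref{sign}. For $d=2$ and $x\in\Lambda^{\tau^2}$ we have $\la x,\tau x\ra\equiv(x+\tau x)^2/2\pmod2$. So it suffices that all norms in $\Lambda^\tau$ are divisible by $4$. If $4\mid\kappa$, this follows from $\Lambda^\tau=N\Lambda^{\tau^4}$. The other five shapes have a power of shape $2^44^4$ or $2^{16}/1^8$, whose fixed lattices are $\sqrt2(D_4\oplus D_4)$ and $\sqrt2E_8$ \cite{HL}.

Since $\ell(\tau^d)=\ell/d^2$, Lemma \ref{power} now gives a root of $\tau^d$ whose projection is $\alpha/d$.

\medskip\noindent{\bf Case 3: the remaining case.}
Now $n\equiv2\pmod4$ and $\tau$ has shape $2^{12}$, $2^36^3$, $2^210^2$, $2^122^1$ or $6^4$. We have $m=2m_0$ or $4m_0$, where either $m_0=1$, or $m_0=|\tau^2|$ and $\kappa(\tau^2)=1$. Write $\Gamma=\Gamma_\tau$, $\Gamma'=\Gamma_{\tau^2}$ and $Y'=Y_{\tau^2}$. It suffices to find $\xi\in Y'$ with projection $\alpha/2$ such that
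\begin{equation}\label{xi}
\xi^2=2m_0,\qquad\la\xi,Y'\ra\subset m_0\bZ .
\end{equation}
Indeed, if $m_0=1$, then $\xi$ is a root of $\Pi$. Otherwise $\xi$ is, before rescaling, a vector of norm $2$ in the lattice $K$ of $\tau^2$, and hence a root of $\tau^2$.

By Lemma \ref{free}, $\Gamma/\sqrt2$ is integral. In the five cases its rank and determinant are
\begin{equation}\label{rd}
(12,1),\quad(6,27),\quad(4,25),\quad(2,11),\quad(4,81).
\end{equation}
Admissibility gives $m\mid b$ and $\la v,\Gamma\ra\subset m\bZ$. If $m=4m_0$, then $v\in2\Gamma$ because these determinants are odd. So $\xi=\alpha/2$ satisfies \eqref{xi}.

Let $m=2m_0$. For $u\in\Gamma$, the translation
\[
t_u(v,m,b)=(v+mu,\ m,\ b+\la v,u\ra+mu^2/2)
\]
preserves the roots of $\Pi$. By Section 2.2 and Remark \ref{frame}, it also preserves the roots of $\tau$. We claim that some translate of $\alpha$ has $4\mid b$. Otherwise $b\equiv2\pmod4$ and $\la v,u\ra\equiv u^2\pmod4$ for all $u\in\Gamma$. Then $v/\sqrt2$ is a characteristic vector of $\Gamma/\sqrt2$, of norm $m+mb\equiv2\pmod4$. But in a lattice of odd determinant, a characteristic vector has norm congruent to ${\rm rank}+\det-1$ modulo $4$, and this is $0$ in each case of \eqref{rd}. So we may assume $4\mid b$.

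Apply Lemma \ref{power} to the root $s_{r_0}\alpha=(v,b,m)$. We obtain a root
\[
\xi_1=(v/2+y,\ b/2,\ m/2),\qquad \tau y=-y,
\]
in the scaled frame of $\hat\tau^2$. This lift differs from a standard lift of $\tau^2$ by an element of order at most $2$ in the torus. By Remark \ref{frame}, there is $\delta\in\frac12\Gamma'$ such that $\xi_2=t_\delta\xi_1$ is a root of $\tau^2$ in the standard frame. The class of $\delta$ modulo $\Gamma'$ is $\tau$-invariant, because $\hat\tau$ commutes with $\hat\tau^2$. Since $H^1(\bZ/2,\Gamma')=0$, we may take $\delta$ fixed by $\tau$. As $b/2$ is even, $\xi_2\in Y'$ implies $v/2+y\in\Gamma'$. Hence
\[
\xi=(v/2+y,\ m/2,\ b/2)\in Y'.
\]
The norm $\xi_2^2=m_0+y^2$ equals $2h$ for a divisor $h$ of the odd number $\ell(\tau^2)$. Also $h$ divides $\la\xi_2,\tau\xi_2\ra=m_0-y^2=2m_0-2h$. So $m_0$ is an odd multiple of $h$ with $m_0\leq2h$. Thus $h=m_0$ and $\xi^2=2m_0$. Finally $2\xi=\alpha+(\xi_2-\tau\xi_2)$, and the products of both terms with $Y'$ are divisible by the odd number $m_0$. So \eqref{xi} holds.

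This completes the proof of Theorem \ref{section}. \prend

\section{Classification of the pairs $(V,\gamma)$}

For $(\tau,\tb)\in\CT$, put $\hat\beta=(\tb,1,\tb^2/2)$ and define $\epsilon>0$ by $\la P_\tau,\hat\beta\ra=\epsilon\bZ$. Thus $\epsilon$ generates the subgroup of $\bQ$ spanned by $\kappa$ and the numbers $(v-\tb)^2/2-1$, $v\in\Gamma_\tau$.

\begin{thm}\label{main}
Main Theorems \ref{M1} and \ref{M2} hold. The pair attached to $(\tau,\tb)$ has $\gamma=1$ if and only if $(\ell/\epsilon)\hat\beta$ is a primitive vector of $P_\tau$.
\end{thm}

\pr By Remark \ref{frame}, the frame of $g=\hat\tau\exp(2\pi i\beta(0))$ is $(z,z'+\beta+\frac{\beta^2}2z)$, where $(z,z')$ is the frame of $\hat\tau$. After rescaling, its second vector is $\hat\beta$. So $g$ is deep if and only if $\hat\beta\in C_\tau$. By Theorem \ref{section}, this means $\hat\beta\in D$, that is, $\tb$ is a deep hole. This proves Main Theorem \ref{M1}.

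Deep holes are rational, so every element of $\CT$ arises from some $g$. By Section 2.2, $\sim$ is conjugacy of these automorphisms. Main Theorem \ref{M2} now follows from Theorem \ref{holey}.

The primitive vector $z\in K$ defining $(V,\gamma)$ is the one on the ray of $\hat\beta$ with $\la z,K^*\ra=\bZ$. After rescaling it is $(\ell/\epsilon)\hat\beta$. We have $\gamma=1$ if and only if some frame $(z,z')$ defines the identity, which means $z'\in K$. Since $K$ is even, such a $z'$ exists if and only if $\la z,K\ra=\bZ$, that is, $z$ is primitive in $K^*$. \prend

\section{The structure of the twisted module}

Let $(\tau,\tb)$ correspond to $(V,\gamma)$, and let $\sigma\in\gamma$ be as in Theorem \ref{holey}. We identify $V_1^\sigma=\bC\Lambda^\tau$ with $\bC E_\tau$ by $\varphi_\tau$. If $\lambda\in\Lambda$ has squared distance $2-2/m<2$ from $E_\tau$, let $u$ be its projection to $E_\tau$ and put
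\[
m(u)=m,\qquad \mu(u)=\frac{m(u-\tb)}{\sqrt\ell},\qquad j(u)=\frac{m\bigl((\lambda-\tb)^2-2\bigr)}{2\epsilon}.
\]
By Theorem \ref{section}, the points $u$ index the simple roots of $C_\tau$; distinct simple roots have distinct centers by \eqref{prod}. Let $S_j$ be the set of $u$ with $j(u)=j$. So $S_0$ consists of the projections, other than $\tb$, of the vertices of the hole.

Let $\hat{\mathfrak g}$ be the twisted affine Lie algebra of the modes of $V_1$ on $V[\sigma]$. Write $L(\mu)$ for its irreducible module, at the levels of $V$, whose vector of lowest conformal weight has charge $\mu$.

\begin{thm}\label{branch}
The simple root vectors of $\hat{\mathfrak g}$ which raise the conformal weight have the charges $\mu(u)$, $u\in S_0$. As a $\hat{\mathfrak g}$-module,
\[
V[\sigma]\cong L(0)^{\oplus a}\oplus\bigoplus_{u\in S_1}L(\mu(u)),\qquad
a=\begin{cases}a_{|\tau|}&\text{if }\epsilon=\kappa,\\0&\text{otherwise.}\end{cases}
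\]
The conformal weight of $L(\mu(u))$ is $1+\epsilon\,m(u)/\ell$, and that of $L(0)$, when it occurs, is $1$.
\end{thm}

\pr Let $z$ be as in the proof of Theorem \ref{main}, and put $j(\alpha)=-\la\alpha,z\ra$ in the unscaled form. Then $j(\rho)=1/\epsilon$, so the frame of $\sigma$ is $(z,\epsilon\rho)$. In this frame the simple root indexed by $u$ is $(\mu(u),j(u),\epsilon m(u)/\ell)$. By \eqref{Vm}, the non-zero $\alpha$ with $j(\alpha)=0$ and $c(\alpha)\neq0$ are the roots of $\hat{\mathfrak g}$, with multiplicities $c(\alpha)$. This gives the first claim. Likewise $\ch V[\sigma]=\sum_{j(\alpha)=1}c(\alpha)e^\alpha$.

The part of $\Phi$ of $j$-degree $j(\rho)+1$ is therefore $-\Delta\,\ch V[\sigma]$, where
\[
\Delta=e^\rho\prod_{\alpha>0,\ j(\alpha)=0}(1-e^\alpha)^{c(\alpha)}
\]
is the Weyl--Kac denominator of $\hat{\mathfrak g}$. The module $V[\sigma]$ is integrable, hence completely reducible. By the character formula \cite{Kac}, the multiplicity of the irreducible module with extremal vector $\alpha$ is minus the coefficient of $e^{\rho+\alpha}$ in $\Phi$. Here $\rho+\alpha$ has negative product with every positive real root of $\hat{\mathfrak g}$.

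By Proposition \ref{weyl}(2), every exponent of $\Phi$ is conjugate to an isotropic vector in $C_\tau$ lying on no mirror. By (3) of the same proposition, this vector is a multiple of $\rho$. Hence
\[
\Phi=\sum_s\det(s)\,s\Bigl(e^\rho\prod_{i\geq1}(1-e^{i\kappa\rho})^{c(i\kappa\rho)}\Bigr),
\]
where $s$ runs over the Weyl group. So suppose that $\rho+\alpha=k\,s\rho$ with $k\geq1$ and $k\equiv1\pmod\kappa$. No root with $j=0$ separates $C_\tau$ from $sC_\tau$. If $s$ has length $l$, then \eqref{inv} gives
\[
j(\rho)+1\geq k\,(j(\rho)+l).
\]
If $l\geq1$, then $k=l=1$. So $\alpha$ is a simple root with $j(\alpha)=1$, and the coefficient is $-1$. If $l=0$, then $\alpha=(k-1)\rho$ is a positive multiple of $\kappa\rho$, and $j(\kappa\rho)=\kappa/\epsilon$ is a positive integer. So $\alpha=\kappa\rho$ and $\epsilon=\kappa$, and the coefficient is $-c(\kappa\rho)$. Finally, $c(\kappa\rho)$ is the multiplicity of $e^{-2\pi i/|\tau|}$ as an eigenvalue of $\tau$, which is $a_{|\tau|}$. \prend

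\begin{remark}
The modules twisted by the other elements of finite order in $\gamma$ are obtained from $V[\sigma]$ by conjugation and a shift of charges. In particular, for $\gamma=1$ the theorem gives the decomposition of $V$ itself.

As an example outside the eleven classes of \cite{LM}, let $\tau$ have shape $1^12^118^2/6^19^1$. Then $\Gamma_\tau\cong\sqrt3A_2$ has covering radius $\sqrt2$, so by \eqref{prod} the $r_v$ are the only simple roots. The deep holes in $E_\tau$ are the holes of $\Gamma_\tau$, and they form one orbit under $-1$ and translations. So exactly one pair $(V,\gamma)$ belongs to $\tau$. Here $\epsilon=\kappa=1$, the set $S_0$ is a diagram of type $\tilde A_2$, and $S_1$ is empty. Hence $V[\sigma]\cong L(0)^{\oplus2}$.
\end{remark}

\appendix
\section{The classes in $\CF$}

The Frame shapes of $Co_0$ are listed in \cite{Ko}. For $m\geq1$,
\begin{equation}\label{phim}
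1-\phi(\tau^m)=\frac1{24}\sum_ka_k\frac{\gcd(k,m)^2}k .
\end{equation}
Of the $70$ shapes with $\Lambda^\tau\neq0$, there are $22$ with $\phi(\tau)=1$. The other $48$ are as follows.

\medskip\noindent{\bf Shapes with $\kappa=1$.} There are eleven with positive exponents and rank at least $4$, all self-dual:
\[
\begin{gathered}
1^{24},\quad 1^82^8,\quad 1^63^6,\quad 1^42^24^4,\quad 1^45^4,\quad 1^22^23^26^2,\quad 1^37^3,\\
1^22^14^18^2,\quad 1^211^2,\quad 1^12^17^114^1,\quad 1^13^15^115^1.
\end{gathered}
\]
There are seven self-dual shapes of rank $2$:
\[
\begin{gathered}
1^123^1,\quad 1^312^3/2^13^14^16^1,\quad 1^215^2/3^15^1,\quad 1^216^2/2^18^1,\\
1^12^110^120^1/4^15^1,\quad 1^14^16^124^1/3^18^1,\quad 1^14^17^128^1/2^114^1.
\end{gathered}
\]
There are two dual pairs of rank $2$:
\[
1^12^118^2/6^19^1\leftrightarrow1^29^118^1/2^13^1,\qquad
1^16^110^115^1/3^15^1\leftrightarrow2^13^15^130^1/6^110^1 .
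\]
The remaining ten are in Table 1, with their fixed lattices \cite{HL}. There $M$ has a basis $e_1,e_2,e_3,f$ with $\la e_i,e_j\ra=4\delta_{ij}$, $\la e_i,f\ra=2$ and $f^2=6$.

\begin{center}
Table 1: Fixed lattices\\[2mm]
\begin{tabular}{|c|c|c|c|}\hline
$\tau$&$\Lambda^\tau$&$\tau^\vee$&$\Lambda^{\tau^\vee}$\\\hline
$1^84^8/2^8$&$\sqrt2E_8$&$\tau$&\\
$1^48^4/2^24^2$&$\sqrt2D_4$&$\tau$&\\
$1^39^3/3^2$&$\sqrt3(E_6^*\cap A_2^\perp)$&$\tau$&\\
$1^23^24^212^2/2^26^2$&$\sqrt2(A_2\oplus A_2)$&$\tau$&\\
$1^42^16^5/3^4$&$\sqrt2E_6$&$1^53^16^4/2^4$&$\sqrt3E_6^*$\\
$1^22^110^3/5^2$&$\sqrt2A_4$&$1^35^110^2/2^2$&$\sqrt5A_4^*$\\
$1^24^16^212^1/3^2$&$M$&$1^12^23^112^2/4^2$&$\sqrt{12}M^*$\\\hline
\end{tabular}
\end{center}

By \eqref{phim}, among these $32$ shapes only the six in Table 2 have a non-exact divisor of $n$ in $J(\tau)$. The last column follows from the lattices above, and from \cite[Appendix A]{LM} for $n=4,8$.

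\begin{center}
Table 2: Shapes with a non-exact element of $J$\\[2mm]
\begin{tabular}{|c|c|c|c|c|}\hline
$\tau$&$J\setminus\{1,n\}$&rank $r$&$\det\Gamma_\tau$&$2$-part of $\Gamma_\tau^*/\Gamma_\tau$\\\hline
$1^42^24^4$&$2$&$10$&$2^{10}$&$2^24^4$\\
$1^12^23^112^2/4^2$&$2,3,6$&$4$&$192$&$2^24^2$\\
$1^24^16^212^1/3^2$&$2,4,6$&$4$&$108$&$2^2$\\
$1^12^110^120^1/4^15^1$&$2,10$&$2$&$20$&$2^2$\\\hline
$1^22^14^18^2$&$2,4$&$6$&$2^9$&$2^14^18^2$\\
$1^14^16^124^1/3^18^1$&$2,4,6,12$&$2$&$24$&$2^14^1$\\\hline
\end{tabular}
\end{center}

\noindent{\bf Shapes with $\kappa>1$.} There are sixteen:
\[
\begin{array}{ll}
\kappa=2:&2^{12},\quad 2^36^3,\quad 2^210^2,\quad 2^122^1,\quad 2^44^4,\quad 2^14^16^112^1,\\
&2^48^4/4^4,\quad 2^216^2/4^18^1,\quad 2^16^18^124^1/4^112^1;\\
\kappa=3:&3^8,\quad 3^121^1;\\
\kappa=4:&4^6,\quad 4^28^2,\quad 4^120^1;\\
\kappa=6:&6^4;\\
\kappa=12:&12^2 .
\end{array}
\]

\begin{thebibliography}{99}
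\bibitem{BLS} K. Betsumiya, C.H. Lam and H. Shimakura, Automorphism groups and uniqueness of holomorphic vertex operator algebras of central charge 24, arXiv:2203.15992.
\bibitem{Bo1} R.E. Borcherds, The Leech lattice, \emph{Proc. Roy. Soc. London A} {\bf 398} (1985).
\bibitem{Bo2} R.E. Borcherds, Lattices like the Leech lattice, \emph{J. Algebra} {\bf 130} (1990).
\bibitem{Bo3} R.E. Borcherds, Monstrous moonshine and monstrous Lie superalgebras, \emph{Invent. Math.} {\bf 109} (1992).
\bibitem{Bo4} R.E. Borcherds, Automorphic forms on $O_{s+2,2}(\bR)$ and infinite products, \emph{Invent. Math.} {\bf 120} (1995).
\bibitem{Bo5} R.E. Borcherds, Automorphic forms with singularities on Grassmannians, \emph{Invent. Math.} {\bf 132} (1998).
\bibitem{CM} S. Carnahan and M. Miyamoto, Regularity of fixed-point vertex operator subalgebras, arXiv:1603.05645.
\bibitem{CLM} N. Chigira, C.H. Lam and M. Miyamoto, Orbifold construction and Lorentzian construction of Leech lattice vertex operator algebra, \emph{J. Algebra} {\bf 593} (2022).
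\bibitem{CS} J.H. Conway and N.J.A. Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.
\bibitem{DL} C. Dong and J. Lepowsky, The algebraic structure of relative twisted vertex operators, \emph{J. Pure Appl. Algebra} {\bf 110} (1996).
\bibitem{DM1} C. Dong and G. Mason, Rational vertex operator algebras and the effective central charge, \emph{Int. Math. Res. Not.} (2004).
\bibitem{DM2} C. Dong and G. Mason, Holomorphic vertex operator algebras of small central charge, \emph{Pacific J. Math.} {\bf 213} (2004).
\bibitem{DM3} C. Dong and G. Mason, Integrability of $C_2$-cofinite vertex operator algebras, \emph{Int. Math. Res. Not.} (2006).
\bibitem{DRX} C. Dong, L. Ren and F. Xu, On orbifold theory, \emph{Adv. Math.} {\bf 321} (2017).
\bibitem{EMS} J. van Ekeren, S. M\"oller and N.R. Scheithauer, Construction and classification of holomorphic vertex operator algebras, \emph{J. Reine Angew. Math.} {\bf 759} (2020).
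\bibitem{HL} K. Harada and M.L. Lang, On some sublattices of the Leech lattice, \emph{Hokkaido Math. J.} {\bf 19} (1990).
\bibitem{HPPV} S.M. Harrison, N.M. Paquette, D. Persson and R. Volpato, BPS algebras in 2D string theory, arXiv:2107.03507.
\bibitem{Ho} G. H\"ohn, On the genus of the Moonshine module, arXiv:1708.05990.
\bibitem{HM} G. H\"ohn and S. M\"oller, Systematic orbifold constructions of Schellekens' vertex operator algebras from Niemeier lattices, arXiv:2010.00849.
\bibitem{Kac} V.G. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge Univ. Press, 1990.
\bibitem{Ko} T. Kondo, The automorphism group of Leech lattice and elliptic modular functions, \emph{J. Math. Soc. Japan} {\bf 37} (1985).
\bibitem{LM} C.H. Lam and M. Miyamoto, A lattice theoretical interpretation of generalized deep holes of the Leech lattice vertex operator algebra, arXiv:2205.04681.
\bibitem{Li} H. Li, Local systems of twisted vertex operators, vertex operator superalgebras and twisted modules, \emph{Contemp. Math.} {\bf 193} (1996).
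\bibitem{Ma} G. Mason, Lattice subalgebras of strongly regular vertex operator algebras, in \emph{Conformal field theory, automorphic forms and related topics}, Springer, 2014.
\bibitem{Mi} M. Miyamoto, $C_2$-cofiniteness of cyclic-orbifold models, \emph{Comm. Math. Phys.} {\bf 335} (2015).
\bibitem{Mo} S. M\"oller, Natural construction of ten Borcherds--Kac--Moody algebras associated with elements in $M_{23}$, arXiv:1905.09629.
\bibitem{MS1} S. M\"oller and N.R. Scheithauer, Dimension formulae and generalised deep holes of the Leech lattice vertex operator algebra, \emph{Ann. of Math.} {\bf 197} (2023).
\bibitem{MS2} S. M\"oller and N.R. Scheithauer, A geometric classification of the holomorphic vertex operator algebras of central charge 24, \emph{Algebra Number Theory} {\bf 18} (2024).
\bibitem{Mu} B. M\"uhlherr, Coxeter groups in Coxeter groups, in \emph{Finite geometry and combinatorics}, Cambridge Univ. Press, 1993.
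\bibitem{PPV} N.M. Paquette, D. Persson and R. Volpato, Monstrous BPS-algebras and the superstring origin of moonshine, \emph{Commun. Number Theory Phys.} {\bf 10} (2016).
\bibitem{PV} D. Persson and R. Volpato, Fricke S-duality in CHL models, arXiv:1504.07260.
\bibitem{RS} E.M. Rains and N.J.A. Sloane, The shadow theory of modular and unimodular lattices, \emph{J. Number Theory} {\bf 73} (1998).
\bibitem{Sch} A.N. Schellekens, Meromorphic $c=24$ conformal field theories, \emph{Comm. Math. Phys.} {\bf 153} (1993).
\bibitem{SWW} K. Sun, H. Wang and B. Williams, Hyperbolization of affine Lie algebras, preprint, 2023; Singular automorphic products and BKM algebras, arXiv:2609.15658.
\bibitem{WW} H. Wang and B. Williams, The fake monster algebra and singular Borcherds products, arXiv:2207.14518.
\end{thebibliography}

\end{document}
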